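\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmIntr}{Theorem}
\newtheorem{corIntr}[thmIntr]{Corollary}
\renewcommand{\thethmIntr}{\Alph{thmIntr}}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}
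\DeclareMathOperator{\adj}{adj}

\title[Quadrics and Hilbert squares of $K3$ surfaces]{Quadrics and Hilbert squares of $K3$ surfaces:\\ very ampleness and strange duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S\subset\bP^g$ be a $K3$ surface whose Picard group is generated by the hyperplane class. R\'ios Ortiz, Rojas and Song proved that the quadrics through $S$ embed the Hilbert square $S^{[2]}$ for $g\geq7$, and that this linear system satisfies strange duality for $g\geq 6$. We give short proofs of both results. The first is deduced, for all genera at once, from the Brill--Noether inequality on a hyperplane section. The second follows by computing the poles of Petri's basis of quadrics, and does not use Green's theorem on quadrics of rank four.
\end{abstract}

\maketitle

\section{Introduction}

Positivity properties of a general polarized hyperk\"ahler fourfold are often established by specializing to the Hilbert square of a $K3$ surface, where linear systems have a concrete meaning. Let $(S,L)$ be a complex polarized $K3$ surface of genus $g$. Write $L_2$ for the line bundle on $S^{[2]}$ induced by $L$, and $2\delta$ for the class of the divisor of non-reduced subschemes. The sections of $L_2-2\delta$ are then the quadrics through $S\subset\bP^g$. The goal of this note is to give a simpler proof of the following theorem of R\'ios Ortiz, Rojas and Song \cite[Theorem~A]{RRS}.

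\begin{thmIntr}\label{thm:main}
Assume that $\Pic(S)=\bZ\cdot L$.
\begin{enumerate}
\item\label{main-1} For $g\geq7$, the line bundle $L_2-2\delta$ is very ample.
\item\label{main-2} For $g\geq6$, the strange duality map
\[
H^0(S^{[2]},L_2-2\delta)^\vee\longrightarrow H^0(\cM(2,L,2),H)
\]
is an isomorphism. Here $\cM(2,L,2)$ is the moduli space of stable sheaves with Mukai vector $(2,L,2)$, and $H=\theta(1,0,-1)$.
\end{enumerate}
\end{thmIntr}

In genus $7$ the class $L_2-2\delta$ has square $4$. Very ampleness is an open condition and the relevant moduli space is irreducible, so one obtains as in \cite{RRS}:

\begin{corIntr}
The polarization of a general polarized hyperk\"ahler fourfold of $K3^{[2]}$-type of square $4$ is very ample.
\end{corIntr}

In \cite[Section~3.1]{RRS}, part \eqref{main-1} is proved with tautological bundles on $S^{[2]}$. The argument depends on the parity of $g$, and the genera $7$, $9$ and $11$ need further results of Moretti--Rojas and Yoshioka. There is a second route through the literature. Vermeire \cite[Section~3]{Ve} showed that quadrics embed the Hilbert square of a smooth variety with property $(N_2)$ that contains no lines or conics. For $S$, property $(N_2)$ follows from the theorem of Voisin and Schreyer \cite{Vo,Sc} on canonical curves of Clifford index at least $3$.

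Our proof needs neither a case distinction nor syzygies. As in \cite[Proposition~2.1]{Ve}, we restrict the quadrics to lines disjoint from $S$. Such a line leads to a rank $2$ extension on a hyperplane section, which we study by the method of Green and Lazarsfeld \cite{GL}. This step on curves is not new: it is a special case of the analysis of Colombo, Frediani and Pirola \cite[Theorem~1.1]{CFP}, and we prove the little that we need. The bound on the genus comes from the inequality $2g-6>g$.

Part \eqref{main-2} is due to O'Grady \cite[Section~5.3]{OG} for $g\leq8$; see \cite{MO13} for strange duality in higher ranks. As O'Grady observed, the point is to show that the quadrics attached to bundles in $\cM(2,L,2)$ span all quadrics through $S$. In \cite[Section~3.2]{RRS} this is reduced, through Lazarsfeld--Mukai bundles, to Green's deep theorem on quadrics of rank four through a canonical curve \cite{Gr}.

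We prove the spanning statement directly, and this is the main new argument of the note. A general choice of $g-2$ points of $S$ determines a basis of the space of quadrics. For canonical curves this basis goes back to Petri \cite{Pe}; see \cite[Section~5.1]{PP} for the formulation used here. We let the points move in $S^{g-2}$, and show that the basis has only simple poles, whose residues are multiples of O'Grady's quadrics. Modulo these quadrics, Petri's basis therefore consists of regular sections of negative line bundles, and so it vanishes.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects the standard facts that we use. Section~\ref{sec:proof} proves the two parts of Theorem~\ref{thm:main}, independently of each other and of the results of \cite{RRS}. The explicit models in genus $7$ and $8$, which are also studied in \cite{RRS}, are not considered here.

\section{Preliminaries}\label{sec:prelim}

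Throughout, $\Pic(S)=\bZ\cdot L$ and $g\geq6$. We put $V=H^0(S,L)$ and $\bP^g=\bP(V^\vee)$.

\subsection{Curves in \texorpdfstring{$|L|$}{|L|}}
Every member of $|L|$ is integral. Hence \emph{a subspace of $V$ of dimension at least $2$ has finite base locus}. For $C\in|L|$ we have $L|_C=\omega_C$, and $V\to H^0(\omega_C)$ is surjective because $H^1(\cO_S)=0$.

\begin{thm}[Lazarsfeld {\cite[Corollary~1.4]{La}}]\label{thm:laz}
If $C\in|L|$ is smooth, then every line bundle $A$ on $C$ satisfies $h^0(A)\cdot h^0(\omega_C\otimes A^{-1})\leq g$.
\end{thm}

We also use the classical independence of the adjoint conditions.

\begin{lem}\label{lem:adjoint}
The singular points of a curve $C\in|L|$ are linearly independent in $\bP^g$.
\end{lem}
\begin{proof}
Let $\Sigma$ be the reduced singular locus and $\nu\colon\widetilde C\to C$ the normalization. The conductor is contained in $\cI_{\Sigma/C}$, so $\nu_*\omega_{\widetilde C}$ is a subsheaf of finite colength of $\cI_{\Sigma/C}\otimes\omega_C$. Thus $h^1(\cI_{\Sigma/C}\otimes\omega_C)\leq h^1(\omega_{\widetilde C})=1=h^1(\omega_C)$, and $H^0(\omega_C)\to H^0(\omega_C|_\Sigma)$ is surjective.
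\end{proof}

\subsection{Quadrics containing \texorpdfstring{$K3$}{K3} surfaces}\label{sec:quadrics}
By Saint-Donat \cite{SD}, $L$ embeds $S$ in $\bP^g$ as a projectively normal surface whose ideal is generated by quadrics. In particular
\[
I:=\ker\bigl(\Sym^2V\to H^0(L^2)\bigr)\quad\text{has dimension}\quad\tbinom{g+2}{2}-(4g-2)=\tbinom{g-2}{2}.
\]
Since $S$ contains no line, the line $\langle\xi\rangle$ spanned by $\xi\in S^{[2]}$ meets $S$ exactly in the scheme $\xi$.

We identify a quadric $Q$ with its symmetric bilinear form $Q(x,y)$, that is, with a symmetric section of $L\boxtimes L$ on $S\times S$. These are the sections of $L_2$, and those vanishing on the diagonal give the usual identification $H^0(S^{[2]},L_2-2\delta)=I$. The fiber of $L_2-2\delta$ at $\xi$ is the one-dimensional space of quadratic forms on $\langle\xi\rangle$ vanishing on $\xi$. So $I$ defines two morphisms
\[
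\varphi\colon S^{[2]}\to\bP(I^\vee),\qquad\gamma\colon\bP^g\smallsetminus S\to\bP(I^\vee),
\]
and they are related by
\begin{equation}\label{eq:compatible}
\gamma(x)=\varphi(\xi)\qquad\text{for all }x\in\langle\xi\rangle\smallsetminus S.
\end{equation}

\subsection{Moduli spaces of sheaves on \texorpdfstring{$K3$}{K3} surfaces}\label{sec:moduli}
The moduli space $\cM(2,L,s)$ of stable sheaves with Mukai vector $(2,L,s)$ is empty or smooth of dimension $2g-4s$. For these sheaves, Gieseker stability and slope stability agree. The space $\cM:=\cM(2,L,2)$ is a projective hyperk\"ahler manifold of $K3^{[g-4]}$-type, and Mukai's map $\theta\colon(2,L,2)^\perp\to H^2(\cM,\bZ)$ is an isometry; see \cite[Chapter~10]{Hu} and \cite{Yo}. Thus $H=\theta(1,0,-1)$ has square $2$. The fiber of $H$ at $E$ is $\det R\Gamma(E\otimes\cI_\xi)^{-1}$, for any fixed $\xi\in S^{[2]}$.

For $(E,\xi)\in\cM\times S^{[2]}$ we have $\chi(E\otimes\cI_\xi)=h^2(E\otimes\cI_\xi)=0$. The inverse determinant of cohomology therefore has a canonical section
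\[
\vartheta\in H^0\bigl(\cM\times S^{[2]},H\boxtimes(L_2-2\delta)\bigr)=H^0(\cM,H)\otimes I,
\]
defined up to a scalar and vanishing where $h^1(E\otimes\cI_\xi)>0$; see \cite{MO08}. The \emph{strange duality map} is $\vartheta$, read as a map $I^\vee\to H^0(\cM,H)$.

Suppose that $F\in\cM$ is locally free with $h^0(F)=4$, so that it has no higher cohomology. Then $R\Gamma(F\otimes\cI_\xi)$ is computed by $H^0(F)\to H^0(F|_\xi)$. Up to a nonzero scalar, the restriction of $\vartheta$ to $\{F\}\times S^{[2]}$ is therefore the element $Q_F\in I$ given by
\begin{equation}\label{eq:QF}
Q_F(x,y)=\det\bigl(H^0(F)\to F|_x\oplus F|_y\bigr).
\end{equation}
These are the quadrics studied in \cite[Section~5]{OG}.

The following dimension count is known, and is also an input in \cite{RRS}. We recall how it follows from the general theory.

\begin{lem}\label{lem:verlinde}
We have $h^0(\cM,H)=\binom{g-2}{2}$.
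\end{lem}
\begin{proof}
On a manifold of $K3^{[m]}$-type, a line bundle of square $2d$ has Euler characteristic $\binom{d+m+1}{m}$ \cite[Lemma~5.1]{EGL}. So $\chi(H)=\binom{g-2}{2}$. A nef class of positive square is big, so by Kawamata--Viehweg vanishing it suffices to see that $H$ is nef.

Let $\cE$ be a family of sheaves in $\cM$ over a smooth projective curve $T$, and let $u=(r,c,s)$ be the Mukai vector of $R\pr_{S*}\cE$. Then $\deg H|_T=-\chi(\cE\otimes\pr_S^*\cI_\xi)=r-s$. For rational $t>0$ with $(g-1)t^2>1$, Bridgeland \cite[Sections~6--7]{Br} constructs a stability condition whose heart is the tilt of $\mathrm{Coh}(S)$ at slope $0$, with central charge
\[
\mathsf Z_t(r,c,s)=(g-1)t^2r-s+\sqrt{-1}\;t\,c\cdot L .
\]
Every $E\in\cM$ is stable for it. Indeed, $\Im\mathsf Z_t(E)$ is the least positive value of $\Im\mathsf Z_t$, and a subobject with $\Im\mathsf Z_t=0$ is a sheaf of finite support, hence zero. The positivity lemma of Bayer and Macr\`i \cite[Theorem~1.1]{BM} says that such a family of stable objects satisfies $\Im\bigl(-\mathsf Z_t(u)/\mathsf Z_t(2,L,2)\bigr)\geq0$. Letting $(g-1)t^2$ tend to $1$ gives $r-s\geq0$.
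\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Very ampleness for \texorpdfstring{$g\geq7$}{g>=7}}

\begin{prop}\label{prop:lines}
If $g\geq7$ and $\ell\subset\bP^g$ is a line disjoint from $S$, then $I\to H^0(\cO_\ell(2))$ is surjective. In particular, $\gamma$ embeds $\ell$.
\end{prop}
\begin{proof}
The linear forms vanishing on $\ell$ form a basepoint-free subspace $W\subset V$ of dimension $g-1$. It suffices to show that $W\otimes V\to H^0(L^2)$ is surjective, for then every quadric is congruent to an element of $I$ modulo the ideal of $\ell$. Choose a smooth curve $C\in|W|$. The image $W_C\subset H^0(\omega_C)$ of $W$ is basepoint-free of dimension $g-2$. The multiples of the equation of $C$ lie in $W\cdot V$, so it is enough to prove that $W_C\otimes H^0(\omega_C)\to H^0(\omega_C^2)$ is surjective.

If it is not, its image is annihilated by a nonzero class in $H^0(\omega_C^2)^\vee=\Ext^1(\omega_C,\cO_C)$. This gives a non-split extension
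\[
0\to\cO_C\to E\to\omega_C\to0
\]
whose coboundary map vanishes on $W_C$. Hence $E$ is globally generated and $h^0(E)\geq g-1$.

Let $D$ be an effective divisor of degree $2$. Then $h^0(E(-D))\geq g-5\geq2$, and $E(-D)$ has positive degree $2g-6$. The wedge product of two independent sections of $E(-D)$ thus has a zero, at which some nonzero combination of the two vanishes. Saturating this section, we find an exact sequence
\[
0\to A\to E\to\omega_C\otimes A^{-1}\to0,\qquad\deg A\geq3.
\]
Put $a=h^0(A)$ and $b=h^0(\omega_C\otimes A^{-1})$, so that $a+b\geq g-1$. Riemann--Roch gives $a-b\geq4-g$, whence $a\geq2$. The quotient $\omega_C\otimes A^{-1}$ is globally generated. It is nontrivial, since a subbundle isomorphic to $\omega_C$ would split the extension. Hence $b\geq2$ as well, and
\[
ab\geq2(a+b)-4\geq2g-6>g.
\]
This contradicts Theorem~\ref{thm:laz}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.\eqref{main-1}]
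A plane $\Pi$ meets $S$ in finitely many points. So for $x\in\Pi\smallsetminus S$, the general line of $\Pi$ through $x$ is disjoint from $S$, and $\gamma$ embeds it by Proposition~\ref{prop:lines}.

Let $\xi\neq\xi'$ in $S^{[2]}$; their lines are distinct. Choose $x\in\langle\xi\rangle$ outside $S\cup\langle\xi'\rangle$, and let $\Pi$ be the plane spanned by $x$ and $\langle\xi'\rangle$. For general $y\in\langle\xi'\rangle$ we get $\gamma(x)\neq\gamma(y)$. By \eqref{eq:compatible}, $\varphi(\xi)\neq\varphi(\xi')$.

Now let $\tau\in\ker d\varphi_\xi$. It induces a first-order deformation of $\ell=\langle\xi\rangle$, that is, a section $\sigma$ of the normal bundle of $\ell$ in $\bP^g$. Let $x\in\ell\smallsetminus S$. Differentiating \eqref{eq:compatible} shows that $\ker d\gamma_x$ contains $T_x\ell$ and every lift of $\sigma(x)$ to $T_x\bP^g$. By the first paragraph, $\ker d\gamma_x$ contains no $2$-dimensional subspace. So $\sigma(x)=0$ for all such $x$, and $\sigma=0$. The deformation $\tau$ of $\xi$ therefore stays inside the fixed scheme $\ell\cap S=\xi$, which means that $\tau=0$.
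\end{proof}

\subsection{Strange duality}

Put $n=g-2$, and write $L_{(i)}$ for the pullback of $L$ from the $i$-th factor of $S^n$. Consider the morphism of vector bundles on $S^n$
\[
\ev\colon I\otimes\cO_{S^n}\longrightarrow\cN:=\bigoplus_{i<j}L_{(i)}\otimes L_{(j)},\qquad Q\longmapsto\bigl(Q(p_i,p_j)\bigr)_{i<j}.
\]
Both bundles have rank $\binom n2$. The kernel of $\ev$ at $P=(p_1,\dots,p_n)$ consists of the quadrics in $I$ that contain the linear span of the $p_i$. Where $\ev$ is invertible, the columns of $\ev^{-1}$ form Petri's basis. We will describe the zeros of $\det\ev$ in codimension one.

Let $W_P\subset V$ be the space of sections vanishing at all the $p_i$. It has dimension at least $3$, so its base scheme $Z_P$ is finite. We call $P$ \emph{good} if the $p_i$ are linearly independent and $Z_P$ is reduced at each of them.

\begin{lem}\label{lem:good}
Outside a closed subset of codimension at least $2$, every $P\in S^n$ is good.
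\end{lem}
\begin{proof}
The sections singular at $p_1$ form a subspace of $V$ of dimension $n$. Impose vanishing at $p_2,\dots,p_n$, one point at a time. Before each step the subspace has dimension at least $2$, so the new point lowers the dimension unless it lies in a finite set. Thus, outside codimension $2$, the differential $W_P\to(L\otimes\Omega_S)|_{p_1}$ has a one-dimensional kernel. This forces $\dim W_P=3$ and makes the differential surjective. So the $p_i$ are independent and $Z_P$ is reduced at $p_1$. The same argument applies to each $p_i$.
\end{proof}

Let $P$ be good, and write $W=W_P$, $Z=Z_P$ and $\operatorname{length}Z=n+e$. Following the construction of Lazarsfeld and Mukai, define a sheaf $K$ by
\begin{equation}\label{eq:K}
0\to K\to W\otimes\cO_S\to L\otimes\cI_Z\to0 .
\end{equation}
It is reflexive, hence a rank $2$ bundle, with determinant $L^{-1}$. We put $F=K^\vee\cong K\otimes L$.

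\begin{lem}\label{lem:kernel}
We have $F\in\cM(2,L,e+1)$, $h^0(F)=e+3$, and $\dim\ker\ev_P=e$. The good tuples with a given value of $e$ have codimension at least $e$ in $S^n$.
\end{lem}
\begin{proof}
The Mukai vector of $K$ is $3(1,0,1)-(1,L,2-e)=(2,-L,e+1)$. Since $W=H^0(L\otimes\cI_Z)$, we have $H^0(K)=H^1(K)=0$. The first vanishing implies that $K$ is stable, as $\Pic(S)=\bZ\cdot L$. By Serre duality $F$ has no higher cohomology, so $h^0(F)=\chi(F)=e+3$.

The quadrics containing the span of $P$ form the space $(W\otimes V)/\bigwedge^2W$. By \eqref{eq:K}, the kernel of $W\otimes V\to H^0(L^2)$ is $H^0(K\otimes L)$. Hence $\ker\ev_P\cong H^0(F)/\bigwedge^2W$ has dimension $e$.

Finally, dualizing \eqref{eq:K} embeds $W^\vee$ in $H^0(F)$, and $Z$ is the degeneracy locus of $W^\vee\otimes\cO_S\to F$. So the pair $(F,W^\vee)$ determines $P$ up to finitely many choices. Such pairs depend on at most
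\[
\dim\cM(2,L,e+1)+\dim\Gr(3,e+3)=(2n-4e)+3e=2n-e
\]
parameters.
\end{proof}

It follows that $\det\ev$ is not identically zero, and that outside codimension $2$ it vanishes only at good tuples with $e=1$. For these, $F$ lies in $\cM$ and the quadric $Q_F$ of \eqref{eq:QF} is defined.

\begin{lem}\label{lem:simple}
If $P$ is good and $e=1$, then $Q_F$ spans $\ker\ev_P$, and $\det\ev$ vanishes to order exactly one at $P$.
\end{lem}
\begin{proof}
The scheme $Z$ consists of $n+1$ distinct points $p_1,\dots,p_n,z$. Lifting them to vectors in $V^\vee$, we can write $z=\sum c_ip_i$.

\smallskip
\emph{The kernel.} The dual of \eqref{eq:K} is an exact sequence
\[
0\to L^{-1}\to W^\vee\otimes\cO_S\to F\to\cT\to0,
\]
where $\cT=\mathcal{E}xt^2(L|_Z,\cO_S)$ has length one at each point of $Z$. So the $3$-dimensional space $W^\vee\subset H^0(F)$ has a one-dimensional image in the fiber of $F$ at each of these points. It therefore does not inject into $F|_{p_i}\oplus F|_{p_j}$, which shows that $Q_F\in\ker\ev_P$.

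Since $H^1(\cO_S)=0$, the sequence $H^0(F)\to H^0(\cT)\to H^2(L^{-1})$ is exact. Its second arrow is Serre dual to the restriction $V\to H^0(L|_Z)$. Hence $H^0(F)$ maps onto the space of linear relations among the points of $Z$. The relation $z=\sum c_ip_i$ involves $z$, so $H^0(F)$ generates $\cT$ at $z$, and therefore generates $F$ at $z$.

Let $s_1,s_2$ be a basis of $H^0(F\otimes\cI_z)$. By \eqref{eq:QF}, the linear form $h=Q_F(z,-)\in V$ is a nonzero multiple of $s_1\wedge s_2$. If $s_1\wedge s_2$ were zero, then $F$ would contain a line bundle with two independent sections. This would be a positive power of $L$, contradicting stability. So $h\neq0$. In particular $Q_F\neq0$, and it spans $\ker\ev_P$ by Lemma~\ref{lem:kernel}.

\smallskip
\emph{The order of vanishing.} The curve $C\in|L|$ defined by $h$ is singular at $z$, because $s_1$ and $s_2$ both vanish there. It contains every $p_i$, because $Q_F$ vanishes on their span. The point $z$ and the points $p_i$ with $c_i\neq0$ are linearly dependent. By Lemma~\ref{lem:adjoint}, $C$ is smooth at one of these $p_i$, say at $p_1$. Choose an arc $p_1(t)$ through $p_1$ in the affine cone over $S$ whose velocity $u$ satisfies $h(u)\neq0$, and keep the other points fixed. Along this arc, $\ev$ becomes a square matrix $M(t)$.

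The linear form $\kappa\bigl((x_{ij})\bigr)=\sum_{i<j}c_ic_jx_{ij}$ vanishes on the image of $M(0)$, since every $Q\in I$ satisfies
\[
0=Q(z,z)=2\sum_{i<j}c_ic_j\,Q(p_i,p_j).
\]
As $M(0)$ has corank one, $\det M(t)$ has a simple zero provided that $M'(0)$ induces a nonzero map from the kernel of $M(0)$ to its cokernel. Now $Q_F(u,p_1)=0$, because $Q_F$ vanishes along the arc. Therefore
\[
\kappa\bigl(M'(0)\,Q_F\bigr)=c_1\sum_{j\geq2}c_j\,Q_F(u,p_j)=c_1\,Q_F(u,z)=c_1\,h(u)\neq0.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:span}
The quadrics $Q_F$, for $F\in\cM$ locally free with $h^0(F)=4$, span $I$.
\end{prop}
\begin{proof}
Let $\lambda\in I^\vee$ annihilate all of them. Then $\lambda\circ\ev^{-1}$ is a rational section of $\cN^\vee$. In local frames, Cramer's rule expresses it through the adjugate matrix as
\[
\lambda\circ\ev^{-1}=\frac{\lambda\circ\adj(\ev)}{\det\ev}.
\]
By the three lemmas above, there is an open set $U\subset S^n$, with complement of codimension at least $2$, on which $\det\ev$ defines a reduced divisor, and such that $\ker\ev_P$ is spanned by some $Q_F$ at each point $P$ of this divisor. At such a point the image of $\adj(\ev_P)$ lies in $\ker\ev_P$, so the numerator vanishes. Hence $\lambda\circ\ev^{-1}$ is regular on $U$, and so on all of $S^n$. But $\cN^\vee=\bigoplus_{i<j}L_{(i)}^{-1}\otimes L_{(j)}^{-1}$ has no nonzero section. Thus $\lambda=0$.
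\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.\eqref{main-2}]
An element of the kernel of $\vartheta\colon I^\vee\to H^0(\cM,H)$ annihilates the restriction of $\vartheta$ to every $\{F\}\times S^{[2]}$, and hence every $Q_F$. By Proposition~\ref{prop:span}, $\vartheta$ is injective. Both spaces have dimension $\binom{g-2}{2}$ by Section~\ref{sec:quadrics} and Lemma~\ref{lem:verlinde}, so $\vartheta$ is an isomorphism.
\end{proof}

\end{document}
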